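\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\bd}{\operatorname{bd}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\renewcommand{\emptyset}{\varnothing}

\begin{document}
\title[Symbolic dynamics forced by a multivalued map]{Effective subshifts and the symbolic dynamics forced by a multivalued map}
\author{Claude}
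\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite sample of a dynamical system gives a multivalued map on a grid. We determine which symbolic dynamics such a map can force on all its continuous selectors. The forced subshifts are exactly the effective ones, and all of them occur in $\R^4$ with trivial Conley index. They are also exactly the subshifts which occur as isolated invariant sets persisting under small continuous perturbations. It follows that no effective method of proof detects all the chaos implied by finite data.
\end{abstract}
\maketitle

\section{Introduction}
A finite experiment, physical or numerical, does not determine the generator of a dynamical system. It yields a multivalued map $F$ defined on a grid, and of the generator we know only that it is a selector of $F$ or lies near the graph of $F$. Hence a conclusion about the dynamics follows from the data only if it holds for all such maps. The Conley index, including its versions for multivalued maps \cite{KM95,BM16}, is a principal source of conclusions of this kind. It has been used in computer assisted proofs of chaos since \cite{MM95}, and in the analysis of time series in \cite{MMRS99,BMMP20}. In these applications an isolating neighbourhood $N$ is split into finitely many pieces, and one proves that every admissible map has orbits which visit the pieces according to all the sequences of some subshift.

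The subshifts obtained in this way are of finite type in \cite{Sz96,DFT08,BMMP20} and sofic in \cite{DF19}. In general the index map splits into finitely many matrices, and a sequence is certified if the products of the matrices along it do not vanish. Kwapisz \cite{Kw00} called the resulting subshifts cocyclic and decomposed them into components with specification. In particular, a nonempty cocyclic subshift contains a periodic sequence. These results describe the output of one method. They do not say how much the data actually imply, that is, what the set
\begin{equation}\label{eq:forced}
\bigcap\{\Sigma(g,N)\mid g\text{ is a continuous selector of }F\}
\end{equation}
can be. Here $\Sigma(g,N)$ is the set of itineraries of the full solutions of $g$ in $N$.

We give a complete answer. A subshift is {\em effective} if it is defined by a recursively enumerable list of forbidden words. We prove (see Theorem~\ref{thm:main}) that for every nonempty subshift $\Sigma$
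\begin{equation}\label{eq:equiv}
\begin{aligned}
\Sigma\text{ is effective}
&\iff \Sigma\text{ has the form \eqref{eq:forced}}\\
&\iff \Sigma\text{ is conjugate to a persistent isolated invariant set.}
\end{aligned}
\end{equation}
Persistence is meant in the sense of Lewowicz \cite{Le83}: every orbit in the set is closely followed by an orbit of every $C^0$-close map. The last condition in \eqref{eq:equiv} is purely dynamical and involves neither grids nor algorithms. The dimension does not depend on $\Sigma$. The multivalued map can be found in $\R^4$, and the persistent set can be realized by a homeomorphism of $\R^8$.

Thus finite data can force far more than the cohomological Conley index detects. They can force an aperiodic minimal subshift without forcing any periodic orbit (Example~\ref{ex:sturm2}), and they can force any right-computable value of the entropy (Corollary~\ref{cor:entropy}). In all our examples in $\R^4$ the index of \cite{BM16} is trivial. Moreover, no improvement of the index can close the gap, because the multivalued maps in $\R^4$ which force chaos do not form a recursively enumerable set (Corollary~\ref{cor:undec}). The maps which realize \eqref{eq:equiv} are only continuous. We do not know whether they can be made smooth, or whether the dimension four can be lowered.

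Our tool is a variant of the covering relations of Zgliczy\'nski and Gidea \cite{ZG04} in which the degree is replaced by an endomorphism of a group. The fundamental group has been used in Conley theory before, for the mapping torus of the index map \cite{We19}. Here it is taken on the exit set instead. The endomorphisms come from Higman's embedding theorem \cite{Hi61}. In its form, \eqref{eq:equiv} resembles that theorem and the description of the entropies of multidimensional shifts of finite type by Hochman and Meyerovitch \cite{HM10}. A different robust noncomputability phenomenon, which concerns basins of attraction under $C^1$ perturbations, was found by Gra\c{c}a and Zhong \cite{GZ23}.

We proceed as follows. Section~\ref{sec:sampling} formulates the problem and introduces two examples, and Section~\ref{sec:prelim} collects notation and the classical results which we use. In Section~\ref{sec:cover} we define nonabelian coverings and show that they force itineraries. Section~\ref{sec:groups} encodes an effective subshift by endomorphisms of a finitely presented group. Section~\ref{sec:map} turns the endomorphisms into a map of $\R^4$, and Section~\ref{sec:homeo} turns the map into a homeomorphism. The characterization \eqref{eq:equiv} is proved in Section~\ref{sec:main}. In Section~\ref{sec:ex} we return to the examples.

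\section{Sampling and forced itineraries: two examples}\label{sec:sampling}
Let $X\subset\R^d$ be a cube divided into a finite grid of congruent closed cubes with rational vertices. A {\em cubical set} is a union of grid cubes, and a {\em box} is a cubical set which is a product of intervals. Assign a box $B_Q\subset X$ to every grid cube $Q$, and let
\[
F(x):=\text{the smallest box containing all $B_Q$ with $x\in Q$.}
\]
We call $F$ a {\em box map}. It is upper semicontinuous, has convex values, and is described by finitely many rational numbers. The map which \cite[Section 2]{BM16} builds from a finite sample on a cubical grid is of this form. There $B_Q$ is the smallest box containing all the grid cubes hit by the images of the sample points from $Q$.

Let $a_0(F)$ be the set of continuous selectors of $F$. Note that a continuous $g:X\to X$ belongs to $a_0(F)$ if and only if $g(Q)\subset B_Q$ for all $Q$. Since selectors need not exist, we also consider, as in \cite{BMMP20}, the set $a_\eps(F)$, $\eps>0$, of continuous maps $X\to X$ whose graphs lie in the open $\eps$-neighbourhood of the graph of $F$.

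Let $A$ be a finite alphabet. A {\em labelled set} is a set $N\subset\R^d$ decomposed into pairwise disjoint compact sets $N_a$, $a\in A$. It is {\em cubical} if all $N_a$ are. A {\em full solution} of $g$ in $N$ is a sequence $\xi:\Z\to N$ with $\xi(k+1)=g(\xi(k))$. Its {\em itinerary} is the sequence $\omega\in A^\Z$ such that $\xi(k)\in N_{\omega_k}$. Let $\Sigma(g,N)$ be the set of these itineraries. If $a_\eps(F)\neq\emptyset$, the subshift {\em forced} by $F$ in $N$ is
\[
\Sigma_\eps(F,N):=\bigcap\{\Sigma(g,N)\mid g\in a_\eps(F)\}.
\]

\begin{ex}\label{ex:sturm}
For an irrational $\alpha\in(0,1)$ let $\Sigma_\alpha\subset\{0,1\}^\Z$ be the Sturmian subshift, that is the orbit closure of the sequence $\lfloor(k+1)\alpha\rfloor-\lfloor k\alpha\rfloor$. It is minimal and has no periodic point, so it is not cocyclic. In Section~\ref{sec:ex} we will see that $\Sigma_\alpha$ is forced by a finite sample if and only if $\alpha$ is computable.
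\end{ex}

\begin{ex}\label{ex:halt}
Let $H$ be a recursively enumerable, nonrecursive set of positive integers, and let $\Sigma_H\subset\{0,1\}^\Z$ be defined by forbidding the words $10^n1$, $n\in H$. In Section~\ref{sec:ex} a single box map, which forces $\Sigma_H\times\{0,1\}^\Z$, will show that it is undecidable whether given data imply chaos.
\end{ex}

\section{Preliminaries}\label{sec:prelim}
We write $A^*$ for the set of finite words, $\emptyset$ for the empty word, and $|w|$ for the length of $w$. If $w\neq\emptyset$, then $w'$ is $w$ without its first letter. A {\em subshift} is a closed subset $\Sigma\subset A^\Z$ with $\sigma(\Sigma)=\Sigma$, where $\sigma$ is the shift. Its projection to the nonnegative coordinates is denoted by $\Sigma^+$. By compactness, $\Sigma$ is effective if and only if the set of all words which do not occur in $\Sigma$ is recursively enumerable. We always assume that every letter occurs in $\Sigma$.

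The set of points on the full solutions of $g$ in a compact set $N$ is denoted by $\Inv(N,g)$. If it lies in $\Int N$, then it is an {\em isolated invariant set} and $N$ is its {\em isolating neighbourhood}. The same definitions apply to multivalued maps. For weak index pairs and the cohomological Conley index we follow \cite{BM16}.

\begin{df}[cf.\ \cite{Le83}]
An isolated invariant set $S=\Inv(N,g)$ of a continuous map $g:\R^d\to\R^d$ is {\em persistent} if for every $\eps>0$ there is an $\eta>0$ with the following property. If $\tilde g:N\to\R^d$ is continuous and $|\tilde g-g|\le\eta$ on $N$, then for every full solution $\xi$ of $g$ in $S$ there is a full solution $\tilde\xi$ of $\tilde g$ in $N$ with $|\tilde\xi(k)-\xi(k)|<\eps$ for all $k$.
\end{df}
By the Tietze theorem the choice of $N$ does not matter.

Given endomorphisms $\varphi_a$, $a\in A$, of a group, we put $\varphi_{a_1\dots a_n}:=\varphi_{a_n}\circ\dots\circ\varphi_{a_1}$, and $\varphi_\emptyset$ is the identity. An endomorphism is {\em trivial} if it is constant. The normal closure is denoted by $\ncl{\cdot}$. A group $G$ is {\em superperfect} if $H_1(G)=H_2(G)=0$. Coefficients are integral throughout. We use the following classical facts.
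\begin{itemize}
\item[(F1)] Every finitely generated, recursively presented group embeds in a finitely presented group \cite{Hi61}.
\item[(F2)] A perfect group $V$ has a universal central extension $G\to V$. The group $G$ is superperfect, the kernel is $H_2(V)$, and every endomorphism of $V$ lifts to a unique endomorphism of $G$ \cite[\S5]{Mi71}.
\item[(F3)] For a connected complex $R$ the cokernel of $\pi_2(R)\to H_2(R)$ is $H_2(\pi_1R)$. For a normal subgroup $\Gamma$ of $G$ the sequence $H_2(G)\to H_2(G/\Gamma)\to\Gamma/[G,\Gamma]$ is exact \cite[II.5]{Br82}.
\item[(F4)] Let $R$ be a finite $2$-complex with $H_1(R)=0$. A map from $R$ to a wedge of $2$-spheres which is zero on $H_2$ is null-homotopic. This is a case of the Hopf--Whitney classification \cite[Chapter 8]{Sp66}.
\item[(F5)] A map from a closed subset of a metric space into a finite complex $K$ extends to a neighbourhood. It extends to the whole space if it is homotopic to a map which does, and then the extensions can be taken homotopic. In particular, maps into the cone $CK$ always extend \cite{Bo67}.
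\item[(F6)] If $h:S^n\to S^n$ is a uniform limit of homeomorphisms, then the inverse limit of $S^n\xleftarrow{h}S^n\xleftarrow{h}\cdots$ is homeomorphic to $S^n$ \cite{Br60}.
\end{itemize}

\section{Definition of a nonabelian covering and persistence of itineraries}\label{sec:cover}
Let $\varphi=(\varphi_a)_{a\in A}$ be a family of endomorphisms of a group $G$. Let $BG$ be a complex of type $K(G,1)$, and let $\Phi_a:BG\to BG$ induce $\varphi_a$. Compact subsets of $BG$ lie in finite subcomplexes, so (F5) applies to maps of compact spaces into $BG$. We write $D$ for the closed $2$-disc.

\begin{df}\label{df:cover}
Let $N\subset\R^d$ be a labelled set. A continuous map $g:N\to\R^d$ is a {\em $\varphi$-covering} of $N$ if there are a compact set $\Omega\subset\R^d$ and continuous maps $\kappa_a:\Omega\setminus\Int N_a\to BG$ such that, with $N_a^-:=\Omega\cap\bd N_a$, for all $a,b\in A$
\begin{itemize}
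\item[(a)] $g(N)\subset\Int\Omega$,
\item[(b)] $g(N_a^-)\cap N=\emptyset$,
\item[(c)] the maps $\kappa_b\circ g$ and $\Phi_a\circ\kappa_a$ are homotopic on $N_a^-$,
\item[(d)] for every $\gamma\in G$ there is a continuous $\delta:D\to\Int\Omega$ such that $\delta(\bd D)\cap N=\emptyset$ and the loop $\kappa_a\circ\delta|_{\bd D}$ represents the conjugacy class of $\gamma$.
\end{itemize}
\end{df}
Conditions (a) and (b) imply that $N$ is an isolating neighbourhood and that $(\Omega\cap N,\Omega\cap\bd N)$ is a weak index pair in $N$. The other two conditions record information which is lost when the exit set is collapsed to a point.

\begin{thm}\label{thm:cover}
For every $\varphi$-covering $g$ of $N$ there is an $\eta>0$ with the following property. Let $g_k:N\to\R^d$, $k\in\Z$, be continuous maps with $|g_k-g|\le\eta$, and let $\omega\in A^\Z$ be such that $\varphi_w$ is nontrivial for every subword $w$ of $\omega$. Then there are points $\xi(k)\in N_{\omega_k}$ with $\xi(k+1)=g_k(\xi(k))$ for all $k\in\Z$.
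\end{thm}
\begin{proof}
Take $\eta$ so small that the closed $\eta$-neighbourhood of $g(N)$ lies in $\Int\Omega$ and those of the sets $g(N_a^-)$ miss $N$. On $N_a^-$ the map $g_k$ is then linearly homotopic to $g$ within $\Omega\setminus N$. Hence every $g_k$ satisfies (a), (b) and (c).

By compactness and a shift of indices, it suffices to find $\xi(0),\dots,\xi(n)$ for a given $n$. Put $a_k:=\omega_k$, choose $\gamma\in G$ with $\varphi_{a_0\dots a_{n-1}}(\gamma)\neq1$, and take $\delta$ from (d) for $a_0$ and $\gamma$. Starting from $D_{-1}:=D$ and $\xi_0:=\delta$, define
\begin{align*}
D_k&:=\{p\in D_{k-1}\mid \xi_k(p)\in N_{a_k}\},& \xi_{k+1}&:=g_k\circ\xi_k|_{D_k},\\
C_k&:=\{p\in D_k\mid \xi_k(p)\in\bd N_{a_k}\},& U_k&:=D_k\setminus C_k.
\end{align*}
All $\xi_k$ take values in $\Omega$, so $\xi_k(C_k)\subset N_{a_k}^-$. By (b) we get $D_{k+1}\subset U_k$. It follows by induction that every $U_k$ is open in $D$. Also, $U_k\cap\bd D=\emptyset$.

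We construct continuous maps $\theta_k:D\setminus U_k\to BG$ such that $\theta_k=\kappa_{a_k}\circ\xi_k$ on $C_k$ and the loop $\theta_k|_{\bd D}$ represents the class of $\varphi_{a_0\dots a_{k-1}}(\gamma)$. Put $\theta_0:=\kappa_{a_0}\circ\delta$, and assume that $\theta_k$ is given. The set $D\setminus U_{k+1}$ is the union of the closed sets $D_k\setminus U_{k+1}$ and $D\setminus U_k$, which intersect in $C_k$. On the first of them, which contains $C_{k+1}$, put $\theta_{k+1}:=\kappa_{a_{k+1}}\circ\xi_{k+1}$. By (c), on $C_k$ this map is homotopic to $\Phi_{a_k}\circ\theta_k$. By (F5) it extends from $C_k$ to a map on $D\setminus U_k$ homotopic to $\Phi_{a_k}\circ\theta_k$. This completes the induction.

The loop $\theta_n|_{\bd D}$ is essential, so $\theta_n$ cannot be defined on all of $D$. Thus there is a $p\in U_n$, and we take $\xi(k):=\xi_k(p)$.
\end{proof}

\begin{cor}\label{cor:persist}
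Let $g:\R^d\to\R^d$ be continuous and restrict to a $\varphi$-covering of $N$. Assume that distinct full solutions of $g$ in $N$ have distinct itineraries, and that $\varphi_w$ is nontrivial for every word $w$ occurring in $\Sigma(g,N)$. Then $\Inv(N,g)$ is persistent.
\end{cor}
\begin{proof}
Suppose not. Then there are an $\eps>0$, maps $g_j\to g$ uniformly on $N$, and full solutions $\xi_j$ of $g$ in $N$ which no full solution of $g_j$ follows within $\eps$. By Theorem~\ref{thm:cover}, for large $j$ the map $g_j$ has a full solution $\zeta_j$ in $N$ with the same itinerary as $\xi_j$. After a shift of time, $|\xi_j(0)-\zeta_j(0)|\ge\eps$. Along a subsequence $\xi_j$ and $\zeta_j$ converge pointwise to two distinct full solutions of $g$ with the same itinerary, a contradiction.
\end{proof}

\section{Construction of the groups}\label{sec:groups}
In Sections~\ref{sec:groups}--\ref{sec:homeo} we fix a nonempty effective subshift $\Sigma\subset A^\Z$, and $I$ denotes the recursively enumerable set of words which do not occur in $\Sigma$.

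We need a form of Higman's theorem with the congruence extension property, which is statement (ii) below. Embeddings with this property, and with several others, were constructed by Wagner \cite{Wa24}. For our purposes it is enough to observe that the classical constructions \cite[Chapter IV]{LS77} are compatible with quotients.

\begin{lm}\label{lm:higman}
There is a computable sequence of group words $W_i(y_1,y_2)$, $i\ge1$, with the following property. Every group $U$ with generators $u_1,u_2,\dots$ and a recursively enumerable set of defining relators is a subgroup of a finitely presented perfect group $V$, with generators $y_1,\dots,y_m$, such that
\begin{itemize}
\item[(i)] $u_i=W_i(y_1,y_2)$ for all $i$,
\item[(ii)] $U\cap\ncl{\Gamma}_V=\Gamma$ for every normal subgroup $\Gamma$ of $U$,
\item[(iii)] $\ncl{U}_V\neq V$.
\end{itemize}
\end{lm}
\begin{proof}
To every quotient $Q$ of $U$ we assign groups $Q\subset V_1(Q)\subset V_2(Q)\subset V_3(Q)$ in such a way that $U\to Q$ extends to epimorphisms $V_i(U)\to V_i(Q)$.

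Put $u_0:=1$. Let $V_1(Q)$ be the HNN extension of $Q*\langle p,q\rangle$, with $\langle p,q\rangle$ free, given by
\[
t^{-1}q^{-i}pq^it=u_ip^{-i}qp^i\qquad(i\ge0).
\]
The elements $q^{-i}pq^i$ freely generate a free subgroup, and so do the elements $u_ip^{-i}qp^i$, as one sees by projecting to $\langle p,q\rangle$. Since $q=t^{-1}pt$, the relations express $u_i$ as a word $W_i$ in $y_1:=p$ and $y_2:=t$, and this word does not depend on $U$. Thus $V_1(U)=E/R$, where $E$ is the free group on $y_1,y_2$ and $R$ is recursively enumerable.

The second step is Higman's rope trick. The double $E*_R\bar E$ of $E$ along $R$ is finitely generated and recursively presented. By (F1) it lies in a finitely presented group $K$. Let $\theta:E*_R\bar E\to V_1(Q)$ be the quotient map on $E$ and trivial on $\bar E$. Let $V_2(Q)$ be the HNN extension of $K\times V_1(Q)$ given by
\[
s^{-1}(x,1)s=(x,\theta(x))\qquad(x\in E*_R\bar E).
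\]
It suffices to impose these relations on the four generators of the double. If $r\in R$, then $r=\bar r$ in $K$, and conjugation by $s$ shows that $r(y_1,y_2)=1$ in the second factor. So the relators $R$ are redundant and $V_2(U)$ is finitely presented.

Finally, let $x_1,\dots,x_k$ generate $V_2(U)$. The group $V_2(Q)*\langle z\rangle$, with $z$ of infinite order, is generated by the elements $z,zx_1,\dots,zx_k$, all of infinite order. Along each of the cyclic subgroups which they generate, amalgamate a separate copy of $SL_3(\Z)$, using an element of infinite order in it. The resulting group $V_3(Q)$ is nontrivial and is generated by perfect subgroups.

The group $V:=V_3(U)$ is finitely presented and perfect, and it satisfies (i). The epimorphism $V\to V_3(U/\Gamma)$ proves (ii), and the epimorphism $V\to V_3(1)$ proves (iii).
\end{proof}

\begin{thm}\label{thm:group}
There are a finitely presented superperfect group $G$ and endomorphisms $\varphi_a$, $a\in A$, of $G$ such that $\varphi_w$ is trivial if and only if $w\in I$.
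\end{thm}
\begin{proof}
We use a diagonal argument. List effectively all finite presentations $\mathcal P_1,\mathcal P_2,\dots$, where $\mathcal P_j$ has generators $y_1,\dots,y_{m_j}$ and $m_j\ge2$. Number the triples $(a,j,i)$ with $a\in A$ and $i\le m_j$ by a computable bijection $\nu$ onto the positive integers. Let $\tau^j_a$ be the endomorphism $y_i\mapsto W_{\nu(a,j,i)}(y_1,y_2)$ of the free group on $y_1,\dots,y_{m_j}$. Let $U_{a,j}$ be the group given by $\mathcal P_j$ and the additional relators $\tau^j_v(y_i)$, where $va\in I$ and $i\le m_j$. Put
\[
U:=\bigoplus_{a,j}U_{a,j},
\]
and let $u_{\nu(a,j,i)}$ be the generator $y_i$ of $U_{a,j}$. Lemma~\ref{lm:higman} applies to $U$ and gives a group $V$. Its presentation is some $\mathcal P_j$, and we fix this $j$.

There are epimorphisms $q_a:V\to U_{a,j}$, $y_i\mapsto u_{\nu(a,j,i)}$. Since $U_{a,j}\subset V$, we may view $q_a$ as an endomorphism $\psi_a$ of $V$. By Lemma~\ref{lm:higman}(i) it is induced by $\tau_a^j$. For $\cV\subset A^*$ put $\Gamma(\cV):=\ncl{\psi_v(V)\mid v\in\cV}_V$. Then
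\begin{equation}\label{eq:ker}
\ker q_a=\Gamma(\{v\mid va\in I\}).
\end{equation}
In particular, $\psi_w$ is trivial for $w\in I$.

For the converse we prove the following by induction on $|w|$: if $w\notin I$ and $\cV$ contains no suffix of $w$, then $\psi_w(V)\not\subset\Gamma(\cV)$. Here $\emptyset$ and $w$ count as suffixes. In particular $\emptyset\notin\cV$, so $\psi_v(V)\subset U$ for all $v\in\cV$. Thus the case $w=\emptyset$ follows from Lemma~\ref{lm:higman}(iii). Let $w=ua$ and suppose that $\psi_w(V)\subset\Gamma(\cV)$. By Lemma~\ref{lm:higman}(ii), $\psi_w(V)$ lies in the normal closure in $U$ of the groups $\psi_v(V)$, $v\in\cV$. Project onto the summand $U_{a,j}$. This kills $\psi_v(V)$ unless $v$ ends with $a$. Taking preimages under $q_a$ and using \eqref{eq:ker}, we get
\[
\psi_u(V)\subset\Gamma(\{v\mid va\in\cV\cup I\}).
\]
But $u\notin I$, and no suffix $v$ of $u$ satisfies $va\in\cV\cup I$. This contradicts the induction hypothesis. Taking $\cV$ empty, we conclude that $\psi_w$ is nontrivial for $w\notin I$.

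Let $G$ be the universal central extension of $V$, and let $\varphi_a$ lift $\psi_a$. Since $H_2(V)$ is a finitely generated abelian group, $G$ is finitely presented. By the uniqueness in (F2), $\varphi_w$ is trivial if and only if $\psi_w$ is.
\end{proof}

We shall have to pass to quotients of $G$ in which the forbidden words are killed. To keep the quotients finitely presented, we let a forbidden word act only after a delay. Put
\[
J:=\{uzv\mid u,v\in A^*,\ z\in I,\ |v|\ge|z|\},\qquad \cT:=A^*\setminus J.
\]
The set $\cT$ is closed under taking subwords and contains all words of length at most one. We regard it as a tree in which the {\em children} of $w$ are the words $wb\in\cT$, $b\in A$. Its infinite branches are exactly the elements of $\Sigma^+$. For $w\in A^*$ put
\[
\Gamma_w:=\ncl{\varphi_u(G)\mid uw\in J},\qquad G_w:=G/\Gamma_w.
\]

\begin{lm}\label{lm:Gw}
For all $w\in A^*$ and $a,b\in A$
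\begin{itemize}
\item[(i)] $\Gamma_w\subset\Gamma_{wb}$ and $\varphi_a(\Gamma_{aw})\subset\Gamma_w$,
\item[(ii)] $G_w=G$ if $|w|\le1$, and $G_w=1$ if $w\in J$,
\item[(iii)] $G_w$ is finitely presented and superperfect.
\end{itemize}
\end{lm}
\begin{proof}
Statement (i) follows from $Jb\subset J$ and $\varphi_a\varphi_u=\varphi_{ua}$. If $w\in J$, then $u=\emptyset$ shows that $\Gamma_w=G$.

Let $uw=u_1zv$ with $z\in I$ and $|v|\ge|z|$. If this occurrence of $z$ lies in $u$, then $\varphi_u$ is trivial. Otherwise $|z|\le|v|<|w|$, which is impossible for $|w|\le1$. This proves (ii). In the second case the part $\bar u$ of $z$ lying in $u$ satisfies $|\bar u|<|w|$, $\bar uw\in J$ and $\varphi_u(G)\subset\varphi_{\bar u}(G)$. Hence $\Gamma_w$ is the normal closure of finitely many finitely generated perfect subgroups. So $G_w$ is finitely presented and $\Gamma_w$ is perfect, and (F3) gives $H_2(G_w)=0$.
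\end{proof}

\section{Construction of the map}\label{sec:map}
We first build a compact set $Y\subset\R^4$ which looks like the tree $\cT$, with $2$-complexes in place of the vertices. Then we define the dynamics on $Y$ and extend it to $\R^4$. The first step is a simple variant of Stallings' embedding of $2$-complexes in $\R^4$ up to homotopy (cf.\ \cite{DR93}).

\begin{lm}\label{lm:space}
There are finite connected simplicial complexes $L_w\subset R_w\subset\R^4$, $w\in\cT$, of dimension at most two, and an embedding $e:\Sigma^+\to\R^4$ whose image $S$ misses all $R_w$, such that the following hold.
\begin{itemize}
\item[(i)] $R_w\cap R_{wb}=L_{wb}$ for every child $wb$ of $w$, and all other pairs of the sets $R_w$ are disjoint. The sets $L_w$ and $L_{wb}$ are pairwise disjoint subcomplexes of $R_w$.
\item[(ii)] $\pi_1L_w=G_w$ and $\pi_1R_w=\prod_{b\in A}G_{wb}$. The inclusion $L_{wb}\subset R_w$ induces the inclusion of a factor, and $L_w\subset R_w$ induces the product of the quotient maps $G_w\to G_{wb}$.
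\item[(iii)] The union $Y_w$ of all sets $R_v$ and all points $e(\omega)$, with $v$ and $\omega$ beginning with $w$, is compact and connected, and $\diam Y_w\le2\cdot4^{-|w|}$.
\end{itemize}
\end{lm}
\begin{proof}
Put $r_w:=4^{-|w|}$. Choose nondegenerate closed intervals $\Delta_w\subset\R$ of length at most $r_w$, such that the intervals of the children of $w$ are pairwise disjoint and lie in $\Delta_w$. Fix generators $x_1,\dots,x_m$ of $G$. Let $\Pi_w$ be the rectangle $\Delta_w\times[r_w/2,r_w]$ with $m$ square holes, and let $x_{w,1},\dots,x_{w,m}$ be free generators of $\pi_1\Pi_w$. The planar surface
\[
\Lambda_w:=\Pi_w\cup\big(\Delta_w\times[r_w/4,r_w/2]\big)\cup\bigcup_{wb\in\cT}\Pi_{wb}
\]
has fundamental group freely generated by the $x_{w,i}$ and the $x_{wb,i}$. For a planar set $\Lambda$ put $\Lambda^\sharp:=\{(x,y,z,0)\mid(x,y)\in\Lambda,\ 0\le z\le y\}$.

To every $w$ we assign two finite families of relators. The first consists of defining relators of $G_w$, written in the $x_{w,i}$ and viewed as loops in $\Pi_w$. The second consists of the following loops in $\Lambda_w$:
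\[
[x_{wb,i},x_{wc,j}]\quad(b\neq c),\qquad x_{w,i}^{-1}\prod_{wb\in\cT}x_{wb,i}.
\]
Give every relator $\rho$ assigned to $w$ a nondegenerate closed interval $\Theta_\rho\subset(r_w/32,r_w/8)$, so that all these intervals, for all $w$, are pairwise disjoint. By general position, $\rho$ is represented by a simple closed polygon in $\Pi_w\times\Theta_\rho\times\{0\}\subset\Pi_w^\sharp$ or in $\Lambda_w\times\Theta_\rho\times\{0\}\subset\Lambda_w^\sharp$, respectively. Take the cone over the polygon with apex in $\Pi_w\times\Theta_\rho\times\{r_w\}$. It is a disc which meets $\R^3\times\{0\}$ only in its boundary. The discs are pairwise disjoint, because their third coordinates lie in disjoint intervals.

Let $L_w$ be the union of $\Pi_w^\sharp$ and the discs of the first family. Let $R_w$ be the union of $\Lambda_w^\sharp$, $L_w$, the sets $L_{wb}$ and the discs of the second family. Then the intersections are as in (i). Statement (ii) follows from van Kampen's theorem and Lemma~\ref{lm:Gw}. The polyhedra $R_w$ form a locally finite family in the half-space $y>0$. Triangulate their union so that all $L_w$ and $R_w$ are subcomplexes, and replace them by their $2$-skeleta. This affects neither (i) nor (ii).

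Finally put $e(\omega):=(x,0,0,0)$, where $x$ is the common point of the intervals $\Delta_w$ over all prefixes $w$ of $\omega$. We have $Y_w\subset\Delta_w\times[0,r_w]^3$. Every infinite set of words of $\cT$ accumulates on an infinite branch. Hence $Y_w$ is the closure of the connected union of the corresponding sets $R_v$, and (iii) follows.
\end{proof}

Put $Y:=Y_\emptyset$ and $\dot R_w:=L_w\cup\bigcup_{wb\in\cT}L_{wb}$. Note that $Y_w\setminus L_w$ is open in $Y$, that $\dim Y\le2$ by the countable sum theorem, and that the fundamental groups of all $L_w$ and $R_w$ are superperfect. Homomorphisms induced on fundamental groups are understood up to conjugacy.

\begin{lm}\label{lm:2cx}
Let $R$ and $R'$ be finite connected $2$-complexes with $H_2(\pi_1R')=0$, and let $\chi:\pi_1R\to\pi_1R'$ be a homomorphism. Let $L\subset R$ be a subcomplex, possibly empty, with $H_1(L)=0$. Assume that a map $k:L\to R'$ is zero on $H_2$ and induces, on each component of $L$, the composition of $\chi$ with the homomorphism induced by inclusion. Then $k$ extends to a map $R\to R'$ which induces $\chi$ and is zero on $H_2$.
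\end{lm}
\begin{proof}
Attach cells of dimension at least three to $R'$ to obtain an aspherical complex. Realize $\chi$ by a map of $R$ into this complex. On $L$ the map is homotopic to $k$, so we may assume that it equals $k$ there. Since $\dim R\le2$, we may push it into $R'$ relative to $L$. Denote the result again by $k$.

As $H_1(L)=0$ and $k_*$ vanishes on $H_2(L)$, the homomorphism $k_*:H_2(R)\to H_2(R')$ factors through $H_2(R,L)$. This group is a direct summand of the cellular chain group $C_2(R,L)$. So $k_*$ is induced by a homomorphism $c:C_2(R,L)\to H_2(R')$. By (F3) all classes in $H_2(R')$ are spherical. From the interior of each $2$-cell $\varsigma$ of $R\setminus L$ pinch off a sphere, and map it to $R'$ in the class $-c(\varsigma)$. The modified map has the required properties.
\end{proof}

\begin{lm}\label{lm:f}
There is a continuous map $f:\bigcup_{a\in A}Y_a\to Y$ such that $f\circ e=e\circ\sigma$ and for every $aw\in\cT$
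\begin{itemize}
\item[(i)] $f(L_{aw})\subset L_w$, $f(R_{aw})\subset R_w$, and the homomorphism $G_{aw}\to G_w$ induced by $f$ is the one given by $\varphi_a$,
\item[(ii)] the map $f:R_{aw}\to Y_w$ is null-homotopic.
\end{itemize}
\end{lm}
\begin{proof}
By Lemmas~\ref{lm:Gw} and~\ref{lm:2cx} we can choose maps $L_{aw}\to L_w$ which realize $\varphi_a$ and are zero on $H_2$. By Lemma~\ref{lm:space}(ii), the resulting map $\dot R_{aw}\to R_w$ is compatible with the homomorphism $\prod_bG_{awb}\to\prod_bG_{wb}$ given by $\varphi_a$ in each factor. By Lemma~\ref{lm:2cx} it extends to a map $R_{aw}\to R_w$ which is zero on $H_2$. On $S$ define $f$ by $f\circ e=e\circ\sigma$. Since $f(Y_{aw})\subset Y_w$ and $\diam Y_w\to0$, the map $f$ is continuous.

To prove (ii) we first show that
\begin{equation}\label{eq:loops}
\text{every loop in $R_w$ is null-homotopic in $Y_w$.}
\end{equation}
The group $\pi_1R_w$ is the product of the groups $\pi_1L_{wb}$. So a loop in $R_w$ extends to a map into $R_w$ of a disc with round holes, one for each child $wb$, such that the boundary of the corresponding hole is sent into $L_{wb}\subset R_{wb}$. Repeat the construction in each hole, and continue, with the diameters of the holes tending to zero. A point which lies in infinitely many holes determines a branch $\omega\in\Sigma^+$, and we send it to $e(\omega)$. The hole corresponding to a word $v$ is mapped into $Y_v$, so the resulting map of the disc is continuous. This proves \eqref{eq:loops}.

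By \eqref{eq:loops}, the inclusion $R_w\subset Y_w$ is homotopic to a map which factors through the quotient of $R_w$ by its $1$-skeleton. This quotient is a wedge of $2$-spheres. The composition of $f:R_{aw}\to R_w$ with the quotient map is zero on $H_2$, so it is null-homotopic by (F4).
\end{proof}

The set $Y$ need not be a neighbourhood retract, so the next statement is not automatic. It is the reason why we killed the first two homology groups.

\begin{prop}\label{prop:ext}
The map $f$ extends to a continuous map $g:\R^4\to Y$.
\end{prop}
\begin{proof}
{\em Step 1. Extension over cones.} Let $w\in\cT$ be nonempty. By Lemma~\ref{lm:f}(ii), $f|_{L_w}$ extends to a map $\hat f:CL_w\to Y_{w'}$. Fix these extensions. Let $\hat R_w$ be $R_w$ with a separate cone attached to each component of $\dot R_w$. Together with $f$, the extensions define a map $\hat f:\hat R_w\to Y_{w'}$. We claim that it is null-homotopic.

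By Lemma~\ref{lm:space}(ii), $\hat R_w$ is simply connected. For $k\ge2$ we have $H_k(\hat R_w)=H_k(R_w,\dot R_w)$, which is free for $k=2$ and zero for $k>2$. So $\hat R_w$ has the homotopy type of a wedge of $2$-spheres. Both maps in
\[
\pi_2(R_w)\to H_2(R_w)\to H_2(R_w,\dot R_w)=\pi_2(\hat R_w)
\]
are onto, the first by (F3) and the second because $H_1(\dot R_w)=0$. By Lemma~\ref{lm:f}(ii), $\hat f$ is therefore zero on $\pi_2(\hat R_w)$, and the claim follows. Thus $\hat f$ extends to a map $\hat f_w:C\hat R_w\to Y_{w'}$.

For the empty word let $\hat R_\emptyset$ be the disjoint union of the cones $CL_a$, $a\in A$. Their images under $\hat f$ all meet the connected complex $L_\emptyset$, so $\hat f$ extends to $\hat f_\emptyset:C\hat R_\emptyset\to Y$.

{\em Step 2. A decomposition of $\R^4$.} Put $Z_\emptyset:=\R^4$, and for nonempty $w\in\cT$ put
\[
Z_w:=\big\{x\in\R^4\mid\dist(x,Y_w)\le\min\{\eps_w,\dist(x,(Y\setminus Y_w)\cup L_w)\}\big\},
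\]
where $0<\eps_w\le4^{-|w|}$. This set is compact, $Z_w\cap Y=Y_w$, and $Y_w\setminus L_w\subset\Int Z_w$. The sets $Y_{wb}$ are disjoint compact subsets of $Y_w\setminus L_w$. So we may choose the numbers $\eps_w$ inductively in such a way that, for every $w\in\cT$, the sets $Z_{wb}$ are pairwise disjoint and lie in $(\Int Z_w)\setminus L_w$. Define closed sets
\[
\dot Z_w:=\bd Z_w\cup L_w\quad(w\neq\emptyset),\qquad
M_w:=\Big(Z_w\setminus\bigcup_{wb\in\cT}Z_{wb}\Big)\cup\bigcup_{wb\in\cT}\dot Z_{wb}.
\]
Then $\dot Z_w\subset M_w$, $\dot Z_w\cap Y=L_w$ and $M_w\cap Y=R_w$. Moreover, $M_w\cap M_{wb}=\dot Z_{wb}$, all other pairs of the sets $M_w$ are disjoint, and these sets form a locally finite cover of $\R^4\setminus S$.

{\em Step 3. Definition of $g$.} By (F5), the inclusion $L_w\subset CL_w$ extends to a map $\beta_w:\dot Z_w\to CL_w$. For $w\ne\emptyset$, the identity of $R_w$ and the maps $\beta_w$, $\beta_{wb}$ together define a map from a closed subset of $M_w$ into $\hat R_w$. Extend it by (F5) to $\mu_w:M_w\to C\hat R_w$. For $w=\emptyset$ do the same using only the maps $\beta_a$. Put $g:=\hat f_w\circ\mu_w$ on $M_w$ and $g:=f$ on $S$. On $\dot Z_{wb}$ both definitions give $\hat f\circ\beta_{wb}$. So $g$ is well defined, extends $f$, and is continuous off $S$. If $w$ is a nonempty prefix of $\omega\in\Sigma^+$, then $Z_w$ is a neighbourhood of $e(\omega)$ and $g(Z_w)\subset Y_{w'}$. Hence $g$ is also continuous at the points of $S$.
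\end{proof}

\begin{thm}\label{thm:map}
There is a cubical labelled set $N\subset\R^4$, with $Y_a\subset\Int N_a$, such that $g$ is a $\varphi$-covering of $N$ and $\Inv(N,g)=S$. The itinerary is a bijection from the set of full solutions of $g$ in $N$ onto $\Sigma$.
\end{thm}
\begin{proof}
By Lemma~\ref{lm:Gw}(ii), $\pi_1L_\emptyset=\pi_1L_a=G$ and $\pi_1R_\emptyset=G^A$. For $b\in A$ choose a map $\kappa_b:R_\emptyset\to BG$ which induces the projection onto the $b$-th factor. It induces the identity on $\pi_1L_\emptyset$ and on $\pi_1L_b$. On $L_c$, $c\neq b$, it is null-homotopic, so we may assume that it is constant there, and extend it by a constant over $Y_c$. By (F5), $\kappa_b$ extends further to an open neighbourhood $O_b\subset\R^4$ of the compact set $R_\emptyset\cup\bigcup_{c\neq b}Y_c$.

On $L_a$ the maps $\kappa_b\circ g$ and $\Phi_a\circ\kappa_a$ both induce $\varphi_a$, so they are homotopic. Let $N^0$ be a compact neighbourhood of $\bigcup_aY_a$ which misses $L_\emptyset$. Since $g(L_a)\subset L_\emptyset$, there is an open neighbourhood $V_a\subset O_a$ of the polyhedron $L_a$ which deformation retracts onto $L_a$ and satisfies
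\[
g(V_a)\subset\bigcap_bO_b\setminus N^0.
\]
The two maps are homotopic on $V_a$ as well. The set $Y\setminus(Y_a\cup V_a)$ is compact and misses $Y_a$. So there are pairwise disjoint cubical neighbourhoods $N_a\subset N^0$ of the sets $Y_a$ with $N_a\cap Y\subset Y_a\cup V_a$. Then $Y\cap\bd N_a\subset V_a$ and $Y\setminus\Int N_a\subset O_a$. These inclusions remain true when $Y$ is replaced by a sufficiently small compact neighbourhood $\Omega$ of $Y$. Now (a), (b) and (c) of Definition~\ref{df:cover} hold. For (d), represent $\gamma$ by a loop in $L_\emptyset$ and apply \eqref{eq:loops} with $w=\emptyset$.

A full solution in $N$ lies in $Y\cap N$ and avoids the sets $V_a$. Hence it lies in $\bigcup_a(Y_a\setminus L_a)=Y\setminus R_\emptyset$. A point of $R_w$ is mapped into $R_\emptyset$ by $g^{|w|}$, so the solution lies in $S$. Finally, $g\circ e=e\circ\sigma$ and $e(\omega)\in N_{\omega_0}$. Therefore the full solutions in $N$ are exactly the sequences $k\mapsto e(\omega_k\omega_{k+1}\dots)$, $\omega\in\Sigma$.
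\end{proof}

The Conley index does not see this invariant set, even after localization.

\begin{prop}\label{prop:index}
Every isolated invariant set of $g$ contained in $S$ has trivial cohomological Conley index.
\end{prop}
\begin{proof}
The maps $g$ and $g|_Y$ are the two compositions of $g:\R^4\to Y$ with the inclusion $Y\subset\R^4$. By the commutativity property of the index \cite{Mr94}, it suffices to consider $g|_Y:Y\to Y$. For large $n$, the union $P_1$ of those sets $Y_w$, $|w|=n$, which meet the given set is its isolating neighbourhood in $Y$. Let $P_2$ be the union of the corresponding sets $L_w$. Then $\bd_YP_1\subset P_2$ and $g(P_2)\cap P_1=\emptyset$, so $P=(P_1,P_2)$ is a weak index pair in $P_1$.

The sets $Y_w$ and $L_w$ are connected, $H^1(L_w)=0$, and $\dim Y_w\le2$. Hence $H^0(P)=0$, and $H^k(P)\to H^k(P_1)$ is injective for all $k$. The composition of the index map with this injection factors through $g^*:H^k(Y)\to H^k(P_1)$. For $k>0$ the last map is zero, because $g$ is defined on $\R^4$. So the index map is zero.
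\end{proof}

\section{Construction of a homeomorphism with the same itineraries}\label{sec:homeo}
We pass to the natural extension of $g$. The method of realizing an inverse limit in a Euclidean space goes back to Isbell \cite{Is59} and to Barge and Martin \cite{BaM90}.

\begin{thm}\label{thm:homeo}
There are a homeomorphism $\hat h$ of $\R^8$ and a labelled set $\hat N$ such that $\hat h$ is a $\varphi$-covering of $\hat N$ and the itinerary is a bijection from the set of full solutions of $\hat h$ in $\hat N$ onto $\Sigma$.
\end{thm}
\begin{proof}
Let $B\subset\R^4$ be a closed ball, centred at $0$ and of radius $r$, which contains $\Omega\cup N$. Let $B'$ be the concentric ball of radius $r/2$. For $x,y\in\R^4$ put
\[
\Psi(x,y):=(g(x)+y,x),\qquad c(x,y):=\big(x,\max\{|y|-r,0\}\,y/|y|\big),
\]
with $c(x,0):=(x,0)$. The map $\Psi$ is a homeomorphism, and $c$ is the uniform limit of the homeomorphisms $(1-\eps)c+\eps\,\mathrm{id}$. Hence $h:=c\circ\Psi\circ c$ extends to a map of $S^8=\R^8\cup\{\infty\}$ which is a uniform limit of homeomorphisms. It satisfies $h^{-1}(\infty)=\{\infty\}$ and
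\begin{equation}\label{eq:h}
h(x,y)=(g(x),0)\qquad\text{for }x,y\in B.
\end{equation}
By (F6), the space of sequences $(p_0,p_1,\dots)$ in $S^8$ with $h(p_{k+1})=p_k$ is a sphere. We remove the point $(\infty,\infty,\dots)$ and identify the rest with $\R^8$. On it we have the homeomorphism
\[
\hat h(p_0,p_1,\dots):=(h(p_0),p_0,p_1,\dots).
\]
Let $\pr$ be the projection to $p_0$, and let $q$ be its first $\R^4$-component. Put
\[
\hat N_a:=\pr^{-1}(N_a\times B),\qquad\hat\Omega:=\pr^{-1}(\Omega\times B'),\qquad\hat\kappa_a:=\kappa_a\circ q.
\]
By \eqref{eq:h}, $q$ gives a bijection between the full solutions of $\hat h$ in $\hat N$ and those of $g$ in $N$, and it preserves itineraries. A point $p\in\hat\Omega$ with $q(p)\in\Int N_a$ lies in $\Int\hat N_a$. So $\hat\kappa_a$ is defined on $\hat\Omega\setminus\Int\hat N_a$, and $q(\hat N_a^-)\subset N_a^-$. Conditions (a), (b) and (c) now follow from \eqref{eq:h} and the same conditions for $g$.

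For (d) it suffices to show that every map $\delta_0:D\to S^8$, in particular every map $(\delta,0)$, is a uniform limit of maps of the form $\pr\circ\hat\delta$. Given $\eps>0$, define $\delta_{n+1}:=h_n^{-1}\circ\delta_n$, where $h_n$ is a homeomorphism so close to $h$ that
\[
\dist(h^{n+1-k}\circ\delta_{n+1},\,h^{n-k}\circ\delta_n)<2^{-n-1}\eps\qquad\text{for }0\le k\le n.
\]
The limits $\lim_nh^{n-k}\circ\delta_n$, $k\ge0$, are the coordinates of a continuous map $\hat\delta$ into the inverse limit, and $\pr\circ\hat\delta$ is within $\eps$ of $\delta_0$.
\end{proof}

\section{Characterization of forced and persistent subshifts}\label{sec:main}
We begin with the restriction which finiteness of the data imposes.

\begin{lm}\label{lm:eff}
Let $F$ be a box map on $X$, let $N\subset X$ be a cubical labelled set, and let $\eps\ge0$ be rational with $a_\eps(F)\neq\emptyset$. Then $\Sigma_\eps(F,N)$ is effective.
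\end{lm}
\begin{proof}
Call a map $X\to X$ {\em rational} if it is affine on the simplices of a triangulation which subdivides the grid, and both the vertices and their images are rational. Rational maps are dense in $a_\eps(F)$. For $\eps>0$ this holds because $a_\eps(F)$ is open. For $\eps=0$, given a selector $g$ and a fine triangulation, send each vertex $v$ to a rational point of $\bigcap_{Q\ni v}B_Q$ close to $g(v)$. Since the boxes are convex, the resulting map is a selector.

Say that $g$ {\em omits} the word $a_0\dots a_n$ if there is no $x$ with $g^k(x)\in N_{a_k}$ for $0\le k\le n$. By compactness, omitting a given word is an open condition on $g$, and $\omega\notin\Sigma(g,N)$ if and only if $g$ omits a subword of $\omega$. Thus $\Sigma_\eps(F,N)$ is defined by forbidding the words omitted by some rational $g\in a_\eps(F)$. For rational $g$, both membership in $a_\eps(F)$ and omitting a word are first order statements about the ordered field $\R$ with rational parameters, so they are decidable. Hence the forbidden words can be enumerated.
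\end{proof}

\begin{lm}\label{lm:sample}
Assume that $\Sigma^+$ or $\Sigma$ is conjugate to a persistent isolated invariant set $S$ of a continuous map $g:\R^d\to\R^d$. Then there are a box map $F$ in $\R^d$ with a continuous selector, and a cubical labelled isolating neighbourhood $N$ for $F$, such that $\Sigma_\eps(F,N)=\Sigma$ for all sufficiently small $\eps\ge0$.
\end{lm}
\begin{proof}
Let $S_a\subset S$ correspond to the sequences with $\omega_0=a$. Choose pairwise disjoint cubical neighbourhoods $N_a$ of the sets $S_a$ with $\Inv(N,g)=S$. Then $\Sigma(g,N)=\Sigma$. By persistence there is an $\eta>0$ such that $\Sigma\subset\Sigma(\tilde g,N)$ whenever $\tilde g$ is continuous and $|\tilde g-g|\le\eta$ on $N$.

Take a cube $X$ containing $N\cup g(N)$ in its interior. Composing $g$ with a retraction onto $X$, we may assume that $g(X)\subset X$. Take a fine grid in which $N$ is cubical, and let $B_Q$ be the smallest box containing all grid cubes which meet $g(Q)$. The map $g$ is a selector of the resulting box map $F$. As the grid is refined, $F(x)$ shrinks to $g(x)$ uniformly in $x$. So for a fine grid and small $\eps$ all maps in $a_\eps(F)$ are $\eta$-close to $g$, and
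\[
\Sigma\subset\Sigma_\eps(F,N)\subset\Sigma(g,N)=\Sigma.
\]
Also, $N$ is isolating for $F$ when the grid is fine, since otherwise a limit of solutions would be a full solution of $g$ in $N$ through a point of $\bd N$.
\end{proof}

This $F$ is the map built from a finite sample of $g$ as in Section~\ref{sec:sampling}. Indeed, for each pair of grid cubes $Q,Q'$ with $g(Q)\cap Q'\neq\emptyset$ it suffices to sample one point of $Q\cap g^{-1}(Q')$.

\begin{thm}\label{thm:main}
For a nonempty subshift $\Sigma\subset A^\Z$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Sigma$ is effective.
\item[(ii)] $\Sigma=\Sigma_\eps(F,N)$ for a box map $F$ in some $\R^d$, a cubical labelled set $N$, and a rational $\eps\ge0$ with $a_\eps(F)\neq\emptyset$.
\item[(iii)] $\Sigma^+$ is conjugate to a persistent isolated invariant set of a continuous map of some $\R^d$.
\item[(iv)] $\Sigma$ is conjugate to a persistent isolated invariant set of a homeomorphism of some $\R^d$.
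\end{itemize}
If they hold, one can take $d=4$ in {\rm(ii)} and {\rm(iii)}, and $d=8$ in {\rm(iv)}. Moreover, in {\rm(ii)} one can arrange that $F$ is built from a finite sample of a continuous map, the equality holds for all small $\eps\ge0$, the set $N$ is an isolating neighbourhood for $F$, and the Conley index of $\Inv(N,F)$ is trivial.
\end{thm}
\begin{proof}
Assume (i). By Theorem~\ref{thm:group}, $\varphi_w$ is nontrivial for all words $w$ occurring in $\Sigma$. So Theorem~\ref{thm:map} and Corollary~\ref{cor:persist} give (iii) with $d=4$, while Theorem~\ref{thm:homeo} and Corollary~\ref{cor:persist} give (iv) with $d=8$. By Lemma~\ref{lm:sample}, each of (iii) and (iv) implies (ii) in the same dimension. By Lemma~\ref{lm:eff}, (ii) implies (i).

For the last statement apply Lemma~\ref{lm:sample} to the map $g$ and the set $N$ of Theorem~\ref{thm:map}. A weak index pair for $F$ in $N$ exists by \cite{BM16}, and it is also a weak index pair for the selector $g$ \cite[Proposition 3.1]{BMMP20}. Since $F$ has convex values, $F$ and $g$ induce the same index map. Hence the index is trivial by Proposition~\ref{prop:index}.
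\end{proof}

A real number is {\em right-computable} if it is the infimum of a computable sequence of rationals. We take entropy to base $2$.

\begin{cor}\label{cor:entropy}
The topological entropies of the persistent isolated invariant sets conjugate to nonempty subshifts are exactly the nonnegative right-computable numbers. For each such number $\lambda$ there are a box map $F$ in $\R^4$ and an isolating neighbourhood $N$ such that
\[
\min\{h_{\rm top}(\tilde g|_{\Inv(N,\tilde g)})\mid\tilde g\in a_0(F)\}=\lambda.
\]
\end{cor}
\begin{proof}
The entropy of an effective subshift is right-computable, and every right-computable number in $[0,1]$ occurs in this way \cite{HS08}. Larger numbers are obtained by taking products with full shifts. So the first statement follows from Theorem~\ref{thm:main}. For the second, take an effective $\Sigma$ of entropy $\lambda$ and the corresponding $g$, $F$, $N$. For every selector $\tilde g$ the set $\Inv(N,\tilde g)$ factors onto a one-sided subshift containing $\Sigma^+$, and $\Inv(N,g)$ is conjugate to $\Sigma^+$.
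\end{proof}

\section{Examples}\label{sec:ex}
\begin{ex}\label{ex:sturm2}
Consider the subshift $\Sigma_\alpha$ of Example~\ref{ex:sturm}. If $\alpha$ is computable, then the words of $\Sigma_\alpha$ can be listed length by length, so $\Sigma_\alpha$ is effective. Conversely, assume that $\Sigma_\alpha$ is effective. In a word of length $n$ occurring in $\Sigma_\alpha$ the number of ones is $\lfloor n\alpha\rfloor$ or $\lceil n\alpha\rceil$. Enumerate the words which do not occur, until the numbers of ones in the remaining words of length $n$ differ by at most one. This determines $n\alpha$ up to an error of at most one, so $\alpha$ is computable.

By Theorem~\ref{thm:main}, $\Sigma_\alpha$ is forced by a box map, or occurs as a persistent isolated invariant set, exactly when $\alpha$ is computable. For instance, $\alpha=(\sqrt5-1)/2$ gives a homeomorphism of $\R^8$ with an isolated minimal Cantor set, all of whose orbits survive every small continuous perturbation. It also gives a box map in $\R^4$ such that every continuous selector has a nonempty invariant set in $N$, while one of them has no periodic orbit in $N$.
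\end{ex}

\begin{ex}\label{ex:halt2}
Let $\Sigma_H$ be as in Example~\ref{ex:halt}, and put $\Sigma:=\Sigma_H\times\{0,1\}^\Z$, over the alphabet $\{0,1\}^2$. Take $g$ and $N$ from Theorem~\ref{thm:map}, and $\eta$ from Theorem~\ref{thm:cover}. As in Lemma~\ref{lm:sample}, choose a box map $F$ on a cube $X$, with $N\subset\Int X$, such that $g$ is a selector and all selectors are $\eta$-close to $g$. The pair $(F,N)$ is a fixed finite object.

Given $n\ge1$, let $s=(s_k)$ be the periodic sequence which repeats the block $10^n$, with indices taken modulo $n+1$. Place $n+1$ disjoint translates $X+v_k$ of $X$ in a larger cube $X_n$, aligned with its grid. Define a box map $F_n$ on $X_n$ by assigning the box $B_Q+v_{k+1}$ to the cube $Q+v_k$, and the box $X_n$ to all the remaining cubes. Put
\[
N^n:=\bigcup_k\big((N_{(s_k,0)}\cup N_{(s_k,1)})+v_k\big).
\]
This is an isolating neighbourhood for $F_n$, and the pair $(F_n,N^n)$ is computable from $n$. Up to translations, a continuous selector of $F_n$ restricts to an $(n+1)$-periodic sequence of selectors of $F$. By the Tietze theorem every such sequence arises in this way.

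If $n\notin H$, then $s\in\Sigma_H$. Theorem~\ref{thm:cover} applies to the sequences $(s_k,t_k)$ for all $t\in\{0,1\}^\Z$. Hence, for every continuous selector of $F_n$, the invariant part of $N^n$ factors onto the full one-sided shift on two symbols. If $n\in H$, then $s\notin\Sigma_H$, and the selector made of copies of $g$ has no full solution in $N^n$.
\end{ex}

Since the complement of $H$ is not recursively enumerable, Example~\ref{ex:halt2} proves the following.

\begin{cor}\label{cor:undec}
Consider the pairs $(F,N)$, where $F$ is a box map in $\R^4$ with a continuous selector and $N$ is a cubical isolating neighbourhood for $F$. No recursively enumerable set of such pairs satisfies both of the following conditions.
\begin{itemize}
\item[(i)] It contains every pair for which all continuous selectors have entropy at least $1$ on the invariant part of $N$.
\item[(ii)] It contains no pair for which some continuous selector has empty invariant part in $N$.
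\end{itemize}
In particular, it is undecidable whether $F$ forces positive entropy in $N$, and whether it forces a nonempty invariant set in $N$. Every sound criterion for either property which can be verified by a finite computation fails to detect it for some box map in $\R^4$.
\end{cor}

\end{document}
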